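\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\op}{\mathrm{op}}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}

\title[Finite spectra and $L^2$-cohomology]
{Finite Spectra and the $L^2$-Cohomology of $R^*$-Algebras}
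\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kadison's fifteenth problem has a negative answer: a finitely
generated $R^*$-algebra can be infinite-dimensional. We show that
finite spectra nevertheless force cohomological rigidity. If $A$ is
any $R^*$-subalgebra of a tracial von Neumann algebra $M$, then every
derivation from $A$ into the operators affiliated with
$M\vt M^{\op}$ is inner. Hence the first $L^2$-Betti number of $A$
vanishes, and every selfadjoint tuple in $A$ has free entropy
dimension at most one. We deduce that an $R^*$-subalgebra of a free
group factor has hyperfinite weak closure whenever its elements have
finite Dirichlet energy. This covers all $R^*$-subalgebras of the
algebraic free product of two hyperfinite algebras. The proofs rest on
a Fuglede-type identity for derivations into arbitrary Hilbert
bimodules, which comes from the spectral curves of linear pencils.
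Whether the weak closure is always hyperfinite remains open.
\end{abstract}
\maketitle

\section{Introduction and preliminaries}\label{sec:intro}

The fifteenth of Kadison's 1967 Baton Rouge problems is an operator
version of the Kurosh problem. It asks whether a finitely generated
$*$-algebra of operators whose selfadjoint elements have finite
spectrum must be finite-dimensional \cite[Question~15]{Ge}. Building on
work of Sz\H{u}cs and Tak\'acs, Mori developed a theory of these
algebras.

\begin{definition}[{\cite[Theorem~2.1]{Mor}}]
An \emph{$R^*$-algebra} is a $*$-subalgebra $A$ of $B(H)$ in which
every selfadjoint element has finite spectrum. Equivalently, $A$ is
algebraic over $\C$. Equivalently again, $A$ is von Neumann regular.
\end{definition}

Yang, Hou and Fang \cite[Theorem~4.18]{YHF} settled Kadison's problem
by finding three projections that generate an infinite-dimensional
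$R^*$-algebra. They also began the study of strongly dense
$R^*$-subalgebras of $\mathrm{II}_1$ factors. Their counterexample
lives in a product of matrix algebras, so its weak closure is
hyperfinite. It therefore leaves open how far finite spectra allow an
algebra to depart from finite-dimensional behavior.

\begin{problem}\label{prob:main}
Is the weak closure of an $R^*$-subalgebra of a tracial von Neumann
algebra always hyperfinite?
\end{problem}

We prove a rigidity theorem that holds for every such subalgebra, with
no hypothesis on its weak closure. If $A\subseteq(M,\tau)$ is an
$R^*$-algebra and $\cU$ is the algebra of operators affiliated with
$M\vt M^{\op}$, then
\[
 H^1(A,\cU)=0,\qquad\text{and hence}\qquad \beta_1^{(2)}(A,\tau)=0
\]
(Theorem~\ref{thm:main}). Here $\beta_1^{(2)}$ is the first
$L^2$-Betti number of Connes and Shlyakhtenko \cite{CS}. We use this to
answer Problem~\ref{prob:main} affirmatively for finite-energy
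subalgebras of free group factors (Theorem~\ref{thm:hyperfinite}). We
do not settle Problem~\ref{prob:main} in general.

The closest earlier results require commutativity or continuity. Thom
\cite[Section~4]{Tho} proved that derivations into $\cU$ are inner on
\emph{abelian} $*$-regular algebras. Popa and Vaes \cite{PV} proved
that they are inner on $\mathrm{II}_1$ factors if they are
\emph{continuous} from the norm to the measure topology. The analogue
of our theorem for the Burnside problem is false, since L\"uck and Osin
\cite{LO} constructed finitely generated residually finite torsion
groups with positive first $L^2$-Betti number. Thus counterexamples to
Kadison's problem are more constrained than infinite torsion groups.

In Section~\ref{sec:bimodules} we attach to a derivation $\delta$ with
values in a Hilbert bimodule a real function $\Phi$ on the selfadjoint
elements of $A$, and we prove that $\Phi$ is linear. It follows that
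\[
 \delta\Bigl(\sum_j[y_j^*,y_j]\Bigr)=0
 \quad\Longrightarrow\quad
 \sum_j\|\delta(y_j)\|^2=\sum_j\|\delta(y_j^*)\|^2 .
\]
The function $\Phi$ is a version of the Kirillov--Kostant form. Our
proof is modeled on the isotropy of isospectral varieties of matrix
polynomials \cite{Bea} and of affine Springer fibers \cite{KL}.

In Section~\ref{sec:cohomology} we use this implication to bound the
dimension of the module of derivations by a multiple of the square
root of the number of generators. Passing to a small corner then gives
the vanishing theorem. We compute the non-microstates free entropy
dimension of every selfadjoint tuple in an $R^*$-algebra. We also show
that $A\odot A^{\op}$ is an $R^*$-algebra only when $A$ is locally
finite-dimensional, so the theorem cannot be deduced from regularity of
the enveloping algebra.

Section~\ref{sec:free} treats free group factors. It combines the
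vanishing theorem with Popa's malleable deformation \cite{Pop}, in the
spirit of Peterson's $L^2$-rigidity \cite{Pet}.

A tracial von Neumann algebra carries a faithful normal tracial state
$\tau$. Adjoining the identity preserves the class of $R^*$-algebras,
so we assume that all subalgebras contain $1$. We use the following
facts about an $R^*$-algebra $A$.
\begin{enumerate}
\item[(R1)] $A$ contains the spectral projections of its selfadjoint
elements and the polar parts of its elements
\cite[Proposition~2.6]{Mor}. In particular, it is spanned by its
projections and contains their finite meets.
\item[(R2)] Each finitely generated one-sided ideal of $A$ is
generated by a projection, and the intersection of two finitely
generated submodules of $A^N$ is finitely generated
\cite[Chapters~1 and~2]{Goo}.
\item[(R3)] Any two projections of $A$ generate a finite-dimensional
algebra. This is due to An and Gao; see \cite[Theorem~2.4]{YHF}.
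\item[(R4)] If $A$ is finitely generated and lies in a von Neumann
algebra of type $\mathrm I_n$ with $n<\infty$, then $A$ is
finite-dimensional \cite[Theorem~2.3]{YHF}.
\end{enumerate}

\section{Derivations of \texorpdfstring{$R^*$}{R*}-algebras into Hilbert bimodules}
\label{sec:bimodules}

Let $A$ be an $R^*$-algebra and let $\cH$ be a Hilbert $A$-bimodule,
that is, a Hilbert space with commuting unital $*$-representations of
$A$ and $A^{\op}$. Inner products are linear in the first variable, and
$[x,\xi]=x\xi-\xi x$. Fix a derivation $\delta\colon A\to\cH$. No
continuity is assumed.

\subsection{A quadratic invariant of a derivation}

We need two standard formulas. If $P_1,\ldots,P_m$ are orthogonal
idempotents with sum $1$, the Leibniz rule gives
\begin{equation}\label{eq:idempotents}
 \delta(P_\beta)=\Bigl[P_\beta,\sum_\alpha P_\alpha\delta(P_\alpha)\Bigr]
 \qquad(1\leq\beta\leq m).
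\end{equation}
This holds for a derivation of any unital algebra into a unital
bimodule. If $F\subseteq A$ is a finite-dimensional $*$-subalgebra,
then integration over its unitary group gives
\begin{equation}\label{eq:average}
 \delta(x)=\Bigl[x,\int u^*\delta(u)\,du\Bigr]\qquad(x\in F).
\end{equation}

\begin{definition}
For $x=x^*\in A$, choose $\xi\in\cH$ with $\delta(x)=[x,\xi]$, and put
\[
 \Phi(x)=\langle\delta(x),\xi\rangle .
\]
\end{definition}

Such a vector exists by \eqref{eq:idempotents}. The operator
$[x,\,\cdot\,]$ is selfadjoint on $\cH$, so $\Phi(x)$ is real and does
not depend on the choice of $\xi$. Clearly $\Phi(tx)=t\Phi(x)$ for
$t\in\R$, and $\Phi(x)=0$ whenever $\delta(x)=0$. By
\eqref{eq:average}, $\Phi$ is linear on the selfadjoint part of each
finite-dimensional $*$-subalgebra. Our aim is to prove that it is
linear even when no such subalgebra is available.

To continue $\Phi$ analytically, we use the conjugate bimodule
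$\cH'=\overline{\cH}$, with $a\bar\eta b=\overline{b^*\eta a^*}$, and
the derivation $\delta'(x)=\overline{\delta(x^*)}$. The bilinear
pairing $(\xi,\bar\eta)=\langle\xi,\eta\rangle$ satisfies
\begin{equation}\label{eq:pairing}
 (a\xi b,\eta')=(\xi,b\eta'a),\qquad
 ([x,\xi],\eta')=-(\xi,[x,\eta']).
\end{equation}
If $x=x^*$ and $\delta(x)=[x,\xi]$, then $\delta'(x)=[x,-\bar\xi]$.
It follows from \eqref{eq:pairing} that
\begin{equation}\label{eq:Phi-pairing}
 \Phi(x)=-(\delta(x),\xi')
 \quad\text{for every $\xi'\in\cH'$ with $\delta'(x)=[x,\xi']$.}
\end{equation}

\subsection{Lattices over formal power series}

Put $\cO=A[[s]]$, where $s$ is a central variable. The module actions,
the derivations and the pairing extend coefficientwise to formal
Laurent series. The extended derivations are $\C((s))$-linear, and
\eqref{eq:pairing} remains valid. The first lemma is a Smith normal
form.

\begin{lemma}\label{lem:smith}
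Let $\Lambda\subseteq\cO$ be a finitely generated right ideal
containing $s^N$. There are orthogonal projections
$f_0,\ldots,f_N\in A$ with sum $1$ and an element $k\in1+s\cO$ such
that
\[
 \Lambda=g\cO,\qquad g=k\sum_{j=0}^N s^jf_j .
\]
\end{lemma}

\begin{proof}
For $0\leq j\leq N$, let $I_j\subseteq A$ consist of the coefficients
of $s^j$ in the elements of $\Lambda\cap s^j\cO$. These right ideals
increase with $j$, and $I_N=A$. Both $\Lambda/s^N\cO$ and
$s^j\cO/s^N\cO$ are finitely generated $A$-submodules of
$\cO/s^N\cO\cong A^N$. By (R2), $I_j=E_jA$ for projections
$E_0\leq\cdots\leq E_N=1$. Put $f_j=E_j-E_{j-1}$, with $E_{-1}=0$.

Choose $v_j\in\Lambda\cap(s^jf_j+s^{j+1}\cO)$. Multiplying on the right
by $f_j$, we may assume that $v_j=v_jf_j$. Set $k=\sum_js^{-j}v_j$.
Then $k\in1+s\cO$ is invertible in $\cO$, and $g=\sum_jv_j\in\Lambda$.
Moreover, $v_j=gf_j$ and $s^N\cO\subseteq g\cO$.

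Suppose that $v\in\Lambda$ has leading term $s^mc$ with $m<N$. Then
$c=\sum_{j\leq m}f_jc$, so $v-\sum_{j\leq m}v_js^{m-j}c$ belongs to
$\Lambda\cap s^{m+1}\cO$. After finitely many such subtractions we
reach $s^N\cO$. Hence $\Lambda\subseteq g\cO$.
\end{proof}

In the next lemma the idempotents and the vector $\xi'$ may have poles.
The conclusion is that these poles cancel in the pairing.

\begin{lemma}\label{lem:no-pole}
Let $P_1,\ldots,P_m\in A((s))$ be orthogonal idempotents with sum $1$,
and let $\lambda_1,\ldots,\lambda_m\in\C[[s]]$. Suppose that
$x=\sum_\alpha\lambda_\alpha P_\alpha$ belongs to $\cO$. If
$\xi'\in\cH'((s))$ satisfies $\delta'(x)=[x,\xi']$, then
$(\delta(x),\xi')\in\C[[s]]$.
\end{lemma}

\begin{proof}
Choose $N$ such that $s^NP_\alpha\in\cO$ for all $\alpha$. Apply
Lemma~\ref{lem:smith} to $\Lambda=\sum_\alpha s^NP_\alpha\cO$. The
resulting element $g$ is invertible in $A((s))$. Since
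$P_\alpha\Lambda\subseteq\Lambda$, the idempotents
$Q_\alpha=g^{-1}P_\alpha g$ lie in $\cO$. Thus
$y=g^{-1}xg=\sum_\alpha\lambda_\alpha Q_\alpha$ lies in $\cO$, and
\eqref{eq:idempotents} gives
\[
 \delta(y)=[y,\eta],\qquad
 \eta=\sum_\alpha Q_\alpha\delta(Q_\alpha)\in\cH[[s]].
\]
Put $\zeta=\sum_jf_j\delta(f_j)\in\cH$. Applying
\eqref{eq:idempotents} to the projections $f_j$, we obtain
\[
 \delta(g)g^{-1}=\rho+g\zeta g^{-1},\qquad
 \rho=\delta(k)k^{-1}-k\zeta k^{-1}\in\cH[[s]].
\]
Since $\delta(x)=g\delta(y)g^{-1}-[x,\delta(g)g^{-1}]$, it follows that
\[
 \delta(x)=[x,\xi_1+g\xi_2g^{-1}],
 \qquad \xi_1=-\rho,\quad\xi_2=\eta-\zeta .
\]
Both $\xi_1$ and $\xi_2$ belong to $\cH[[s]]$. The same computation,
with the same $g$, gives
$\delta'(x)=[x,\xi_1'+g\xi_2'g^{-1}]$ with $\xi_1',\xi_2'\in\cH'[[s]]$.

By \eqref{eq:pairing}, $\delta(x)$ pairs to zero with every vector that
commutes with $x$. We may therefore replace $\xi'$ by
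$\xi_1'+g\xi_2'g^{-1}$. Using \eqref{eq:pairing} again, we find
\[
 \begin{aligned}
 (\delta(x),\xi')
 &=(\delta(x),\xi_1')+([x,\xi_1],g\xi_2'g^{-1})
   +(g[y,\xi_2]g^{-1},g\xi_2'g^{-1})\\
 &=(\delta(x),\xi_1')-\bigl(\xi_1,\delta'(x)-[x,\xi_1']\bigr)
   +([y,\xi_2],\xi_2').
 \end{aligned}
\]
Every entry in the last line is a power series.
\end{proof}

\subsection{Linearity and the energy identity}

\begin{theorem}\label{thm:linear}
For all selfadjoint $a,b\in A$, one has
$\Phi(a+b)=\Phi(a)+\Phi(b)$.
\end{theorem}

\begin{proof}
Put $x(t)=b+ta$ for $t\in\C$. Every $x(t)$ is algebraic and $\R$ is
uncountable. Hence there is a least $m$ such that
$1,x(t),\ldots,x(t)^m$ are linearly dependent for infinitely many real
$t$. These elements are polynomials in $t$ with coefficients in a
finite-dimensional subspace of $A$. Considering minors, we obtain a
monic polynomial $q(t,\lambda)\in\C(t)[\lambda]$ of degree $m$ which is
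the minimal polynomial of $x(t)$ for all $t$ outside a finite set
$\Sigma\subseteq\C$.

For $t\notin\Sigma$, the roots of $q(t,\cdot)$ have modulus at most
$\|b\|+|t|\|a\|$. Thus the coefficients of $q$ have no finite poles,
and $q\in\C[t,\lambda]$. For real $t\notin\Sigma$ the roots are simple,
so the discriminant is not identically zero. Enlarge $\Sigma$ to
contain its zeros.

For $t\notin\Sigma$, let $P_1(t),\ldots,P_m(t)$ be the spectral
idempotents of $x(t)$. By Lagrange interpolation, they lie in the
finite-dimensional space $W$ spanned by the words of length less than
$m$ in $a$ and $b$. Put
\[
 \xi'(t)=\sum_{\alpha=1}^mP_\alpha(t)\,\delta'(P_\alpha(t)).
\]
This expression is rational and symmetric in the roots of
$q(t,\cdot)$. Hence $\xi'$ is a rational function of $t$ with values in
the finite-dimensional space $\spn W\delta'(W)$. By
\eqref{eq:idempotents},
\begin{equation}\label{eq:implement}
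 \delta'(x(t))=[x(t),\xi'(t)].
\end{equation}

For real $t\notin\Sigma$, the $P_\alpha(t)$ are projections, so they
lie in the unit ball of $W$. Therefore $\xi'$ is bounded on
$\R\setminus\Sigma$ and has no pole on $\R$ or at infinity. In
particular, \eqref{eq:implement} holds for all real $t$. By
\eqref{eq:Phi-pairing}, the rational function
\[
 \varphi(t)=-\bigl(\delta(b)+t\delta(a),\xi'(t)\bigr)
\]
satisfies $\varphi(t)=\Phi(b+ta)$ for all $t\in\R$. Moreover,
$\varphi(t)=O(|t|)$ at infinity.

Fix $t_0\in\C$. By Puiseux's theorem, there is $e\geq1$ such that
$q(t_0+s^e,\lambda)$ has $m$ distinct roots $\lambda_\alpha\in\C[[s]]$.
Lagrange interpolation gives orthogonal idempotents
$P_\alpha\in A((s))$ with sum $1$ and
$x(t_0+s^e)=\sum_\alpha\lambda_\alpha P_\alpha$.
Lemma~\ref{lem:no-pole} and \eqref{eq:implement} show that
$\varphi(t_0+s^e)\in\C[[s]]$. Thus $\varphi$ has no finite pole and is
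a polynomial of degree at most one.

We have proved that $\Phi(b+ta)=\Phi(b)+ct$ for some constant $c$ and
all real $t$. Interchanging $a$ and $b$ shows that
$t\mapsto\Phi(a+tb)$ is continuous. Hence
$c=\lim_{t\to\infty}\Phi(a+t^{-1}b)=\Phi(a)$.
\end{proof}

We extend $\Phi$ to a complex linear functional on $A$.

\begin{theorem}\label{thm:energy}
For all $y,z\in A$,
\begin{equation}\label{eq:energy}
 \langle\delta(y),\delta(z)\rangle
 -\langle\delta(z^*),\delta(y^*)\rangle=\Phi([z^*,y]).
\end{equation}
Consequently, if $y_1,\ldots,y_k\in A$ and $h=\sum_j[y_j^*,y_j]$
satisfies $\delta(h)=0$, then
\[
 \sum_{j=1}^k\|\delta(y_j)\|^2=\sum_{j=1}^k\|\delta(y_j^*)\|^2 .
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:linear}, both sides of \eqref{eq:energy} are
sesquilinear in $(y,z)$. By (R1) and (R3), we may therefore assume that
$y$ and $z$ lie in a finite-dimensional $*$-subalgebra $F$. Choose
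$\xi$ with $\delta=[\,\cdot\,,\xi]$ on $F$. Then
$\Phi(x)=\langle[x,\xi],\xi\rangle$ for all $x\in F$, and
\[
 \begin{aligned}
 \langle\delta(y),\delta(z)\rangle
 &=\langle z^*y\xi-y\xi z^*-z^*\xi y+\xi yz^*,\xi\rangle,\\
 \langle\delta(z^*),\delta(y^*)\rangle
 &=\langle yz^*\xi-y\xi z^*-z^*\xi y+\xi z^*y,\xi\rangle.
 \end{aligned}
\]
Subtraction gives \eqref{eq:energy}. For the second assertion, take
$y=z=y_j$, sum over $j$, and use $\Phi(h)=0$.
\end{proof}

\begin{remark}
For inner derivations, the last computation is the familiar proof of
Fuglede's theorem for Hilbert--Schmidt operators. The point of
Theorem~\ref{thm:energy} is that $\delta$ need not be inner on the
algebra generated by the $y_j$ and their adjoints.
\end{remark}

\section{The first \texorpdfstring{$L^2$}{L2}-cohomology}
\label{sec:cohomology}

Let $(M,\tau)$ be a tracial von Neumann algebra. Put
$M^e=M\vt M^{\op}$ and $\cH=L^2(M^e)$, and let $\cU$ be the algebra of
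operators affiliated with $M^e$. Both $\cH$ and $\cU$ are $M$-bimodules
under $a\xi b=(a\otimes b^{\op})\xi$, and this structure commutes with
right multiplication by $M^e$. All dimensions of Hilbert modules below
are von Neumann dimensions for this right action. For a projection
$p\in M$,
\[
 \dim p\cH=\dim\cH p=\tau(p),\qquad \dim p\cH p=\tau(p)^2 .
\]
The rank of a bounded module map is the dimension of the closure of its
range.

Until Theorem~\ref{thm:main}, $A\subseteq M$ is an $R^*$-algebra
generated by $1$ and selfadjoint elements $x_1,\ldots,x_d$. The map
$\delta\mapsto(\delta(x_i))_i$ identifies the space $D$ of derivations
$A\to\cH$ with a closed submodule of $\cH^d$. For each $y\in A$, the
evaluation $\delta\mapsto\delta(y)$ is a bounded module map on $D$.

\subsection{A square-root bound}

\begin{lemma}\label{lem:pencil}
Let $S,T\colon E\to E'$ be bounded module maps between
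finite-dimensional Hilbert $M^e$-modules. Then
\[
 \rank(S+iT)\leq\sup_{t\in\R}\rank(S+tT).
\]
\end{lemma}

\begin{proof}
Let $E_N$ be the module of polynomials in $t$ of degree less than $N$
with coefficients in $E$, and define $E'_{N+1}$ similarly. Let
$\Theta\colon E_N\to E'_{N+1}$ be multiplication by $S+tT$. Expand in
powers of $t-i$ and discard the top coefficient. This gives a block
triangular map with $N$ diagonal blocks $S+iT$, so
$\rank\Theta\geq N\rank(S+iT)$.

Evaluation at distinct real points $t_1,\ldots,t_N$ is an isomorphism
on $E_N$, and its kernel on $E'_{N+1}$ has dimension $\dim E'$. Hence
\[
 \rank\Theta\leq\dim E'+\sum_{j=1}^N\rank(S+t_jT).
\]
Divide by $N$ and let $N\to\infty$.
\end{proof}

Fix a projection $p\in A$ and a closed submodule $D_0\subseteq D$ whose
elements vanish on $p$. For a finite subset or finite-dimensional
subspace $Y$ of $A$, set
\[
 r(Y)=\dim D_0-\dim\{\delta\in D_0:\delta(Y)=0\}.
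\]
The increment $r(Y\cup Z)-r(Y)$ is the rank of evaluation at $Z$ on the
submodule where $\delta(Y)=0$. In particular, it can only decrease when
$Y$ is enlarged. If $y\in pAp$, then $\delta(y)\in p\cH p$ for all
$\delta\in D_0$, and so
\begin{equation}\label{eq:capacity}
 r(Y\cup\{y\})\leq r(Y)+\tau(p)^2 .
\end{equation}

\begin{proposition}\label{prop:sqrt}
Let $V\subseteq pAp$ be a selfadjoint subspace of complex dimension at
most $k\ell$, where $k$ and $\ell$ are positive integers. Then
$r(V)\leq(k+\ell)\tau(p)^2$.
\end{proposition}

\begin{proof}
Put $c=\tau(p)^2$ and $\rho=\sup\{r(y):y\in V^k\}$, where a tuple is
identified with the set of its entries. By \eqref{eq:capacity},
$\rho\leq kc$.

Let $y\in V^k$ and $h=\sum_j[y_j^*,y_j]\in pAp$. By
Theorem~\ref{thm:energy}, a derivation that vanishes on $h$ and on all
the $y_j$ also vanishes on all the $y_j^*$. Thus
\begin{equation}\label{eq:real}
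 r(y,y^*)\leq r(y,h)\leq r(y)+c\leq\rho+c .
\end{equation}

Now let $(y,z)\in V^k\times V^k$ be arbitrary. Write $(y,z)=u+iv$,
where $u$ and $v$ are fixed by the conjugate linear involution
$(y,z)\mapsto(z^*,y^*)$. For real $t$, the tuple $u+tv$ has the form
$(y_t,y_t^*)$. Apply Lemma~\ref{lem:pencil} to the evaluations at $u$
and $v$, viewed as maps $D_0\to\cH^{2k}$. Then \eqref{eq:real} gives
\[
 r(y,z)\leq\rho+c\qquad(y,z\in V^k).
\]

Fix $\eta>0$ and choose $y\in V^k$ with $r(y)>\rho-\eta$. Adjoining any
$k$ elements of $V$ to $y$ increases $r$ by at most $c+\eta$. Since $V$
is spanned by $\ell$ such $k$-tuples and increments decrease,
\[
 r(V)\leq r(y)+\ell(c+\eta)\leq kc+\ell(c+\eta).
\]
Let $\eta\to0$.
\end{proof}

\subsection{Matrix units}

The next lemma extends the approximate halving theorem
\cite[Theorem~2.9]{YHF} to arbitrary traces on a finitely generated
algebra.

\begin{lemma}\label{lem:units}
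Let $K\geq1$ and $\varepsilon>0$. There are a central projection $z$ of
$A$ and matrix units $(e_{jl})_{j,l=1}^K$ in $Az$, possibly zero, such
that $A(1-z)$ is finite-dimensional and
$\tau\bigl(z-\sum_je_{jj}\bigr)<\varepsilon$.
\end{lemma}

\begin{proof}
Let $N=A''$ and choose $n_0>K/\varepsilon$. Let $1-z$ be the central
projection of $N$ supporting its type $\mathrm I_n$ summands with
$n<n_0$. By (R4), $A(1-z)$ is finite-dimensional, and hence equals
$N(1-z)$.

We show that $z\in A$, and may assume that $z\ne1$. The $*$-ideal
$I=\{a\in A:a(1-z)=0\}$ has finite codimension. Choose
$w_1=1,w_2,\ldots,w_m\in A$ representing a basis of $A/I$, with linear
span $W$. Choose $a_{ij}\in I$ such that $x_iw_j-a_{ij}\in W$, and put
$J=\sum_{i,j}Aa_{ij}$. The space $J+W$ contains $1$ and is stable under
left multiplication by each $x_i$. Therefore $J+W=A$ and $J=I$. By
(R2), $I=Ae$ for a projection $e\leq z$. Since $I$ is selfadjoint,
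$Ae=eA$, so $e$ is central. Now $N(1-e)=A(1-e)\cong A(1-z)$ is a sum of
matrix algebras of sizes less than $n_0$. Thus $1-e\leq1-z$, and $z=e$.

The type $\mathrm{II}_1$ part of $Nz$ contains a unital copy of
$M_K(\C)$. A type $\mathrm I_n$ part contains $K\times K$ matrix units
that omit a fraction less than $K/n$ of its trace. Hence $Nz$ contains
matrix units $(u_{jl})$ with
$\tau(z-\sum_ju_{jj})\leq K/n_0<\varepsilon$.

By Kaplansky's density theorem, choose a bounded sequence of
selfadjoint elements $b_\nu\in Az$ and contractions $a_{j,\nu}\in Az$
such that $b_\nu\to\sum_jju_{jj}$ and $a_{j,\nu}\to u_{j1}$ in
$\|\cdot\|_2$. Let $f_{j,\nu}\in Az$ be the spectral projection of
$b_\nu$ for the interval $(j-\frac12,j+\frac12)$. Then
$f_{j,\nu}\to u_{jj}$ and
\[
 c_{j,\nu}=f_{j,\nu}a_{j,\nu}f_{1,\nu}\longrightarrow u_{j1}
 \qquad\text{in }\|\cdot\|_2 .
\]
The right support of $c_{j,\nu}$ lies under $f_{1,\nu}$ and has trace
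at least $\|c_{j,\nu}\|_2^2$. Consequently, the meet $q_\nu\in A$ of
these $K$ supports satisfies $\tau(q_\nu)\to\tau(u_{11})$. The polar
part $v_j\in A$ of $c_{j,\nu}q_\nu$ satisfies $v_j^*v_j=q_\nu$ and
$v_jv_j^*\leq f_{j,\nu}$. For large $\nu$, the matrix units
$e_{jl}=v_jv_l^*$ have the required property.
\end{proof}

\subsection{The vanishing theorem}

\begin{theorem}\label{thm:approx-inner}
For every derivation $\delta\colon A\to\cH$ and every $\eta>0$, there
is $\xi\in\cH$ such that
$\|\delta(x_i)-[x_i,\xi]\|<\eta$ for $1\leq i\leq d$.
\end{theorem}

\begin{proof}
Let $D_{\mathrm{inn}}\subseteq D$ be the closure of the inner
derivations. We show that $\dim(D\ominus D_{\mathrm{inn}})=0$.

Fix $K$ and $\varepsilon$, and take $z$ and $(e_{jl})$ from
Lemma~\ref{lem:units}. Put $p=e_{11}$ and $f=z-\sum_je_{jj}$, so that
$\tau(p)\leq1/K$ and $\tau(f)<\varepsilon$. Let $F$ be the
finite-dimensional $*$-subalgebra spanned by $A(1-z)$, $f$ and the
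$e_{jl}$. Let $D_0$ consist of the derivations that vanish on $F$. By
\eqref{eq:average}, $D=D_0+D_{\mathrm{inn}}$, and hence
\[
 \dim(D\ominus D_{\mathrm{inn}})\leq\dim D_0 .
\]

The space $V=\spn\{e_{1j}x_ie_{l1}:i\leq d,\ j,l\leq K\}\subseteq pAp$
is selfadjoint and has dimension at most $K\cdot dK$.
Proposition~\ref{prop:sqrt} gives
\[
 r(V)\leq(K+dK)\tau(p)^2\leq\frac{d+1}{K}.
\]
For each $i$ we have
\[
 x_i=x_i(1-z)+\sum_{j,l}e_{j1}(e_{1j}x_ie_{l1})e_{1l}
     +fx_i+(z-f)x_if .
\]
Thus an element of $D_0$ that vanishes on $V$ and on all $fx_i$ and
$x_if$ is zero. For $\delta\in D_0$ we have $\delta(fx_i)\in f\cH$ and
$\delta(x_if)\in\cH f$. Therefore
\[
 \dim D_0\leq r(V)+2d\,\tau(f)\leq\frac{d+1}{K}+2d\varepsilon .
\]
Let $K\to\infty$ and $\varepsilon\to0$.
\end{proof}

We recall two facts from \cite[Section~3]{Tho}. For every
$*$-subalgebra $B\subseteq M$, there is a natural isomorphism
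\begin{equation}\label{eq:duality}
 H^1(B,\cU)\cong\operatorname{Hom}_{\cU}(H_1(B,\cU),\cU)
\end{equation}
between Hochschild cohomology and the dual of Hochschild homology. If
$B$ is weakly dense in $M$, then $\beta_1^{(2)}(B,\tau)$ is the
$\cU$-dimension of $H^1(B,\cU)$.

\begin{theorem}\label{thm:main}
Let $A$ be any $R^*$-subalgebra of a tracial von Neumann algebra
$(M,\tau)$. Then every derivation $\delta\colon A\to\cU$ is inner. In
particular, $\beta_1^{(2)}(A,\tau)=0$.
\end{theorem}

\begin{proof}
Assume first that $A$ is generated by $1$ and selfadjoint elements
$x_1,\ldots,x_d$. Let $X$ be the column
$(x_i\otimes1-1\otimes x_i^{\op})_i$, and let $Q\in M_d(M^e)$ be its
range projection. Theorem~\ref{thm:approx-inner} says that $D=Q\cH^d$.

Put $c=(\delta(x_i))_i\in\cU^d$, and choose projections $q_n\uparrow1$
in $M^e$ such that each $cq_n$ is bounded. The derivation
$\delta(\,\cdot\,)q_n$ belongs to $D$, so $(1-Q)cq_n=0$ for all $n$.
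Hence $c=Qc$. The partial inverse $X^\dagger$ has entries in $\cU$ and
satisfies $XX^\dagger=Q$. Thus $c=X\xi$ with $\xi=X^\dagger c$, which
means that $\delta=[\,\cdot\,,\xi]$.

In general, $A$ is the directed union of its finitely generated
$*$-subalgebras $B$, each of which is an $R^*$-algebra. Hochschild
homology commutes with directed unions. By \eqref{eq:duality},
\[
 H^1(A,\cU)\cong\varprojlim_B H^1(B,\cU)=0 .
\]
The last assertion follows by taking $M=A''$.
\end{proof}

We write $\delta_0$ for the modified microstates free entropy
dimension, and $\delta^*$ and $\delta^\star$ for the two
non-microstates versions; see \cite{MS}.

\begin{corollary}\label{cor:entropy}
Let $x=(x_1,\ldots,x_d)$ be a selfadjoint tuple in an $R^*$-subalgebra
of $(M,\tau)$. Let $M_{n_j}(\C)$ be the finite-dimensional factor
summands of $W^*(x)$, and let $\alpha_j$ be the traces of their units.
Then
\[
 \delta_0(x)\leq\delta^*(x)=\delta^\star(x)
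 =1-\sum_j\frac{\alpha_j^2}{n_j^2}.
\]
In particular, $\delta^*(x)=1$ whenever $W^*(x)$ is diffuse.
\end{corollary}

\begin{proof}
We may assume that $M=W^*(x)$ and that $A$ is generated by $1$ and $x$.
By \cite[Corollary~2.12]{Shl} and
\cite[Theorem~4.4 and Corollary~4.6]{CS},
\[
 \underline\Delta(x)\leq\delta^*(x)\leq\delta^\star(x)\leq\Delta(x),
\]
with $\underline\Delta$ and $\Delta$ as in \cite[Section~3]{MS}. The
number $\underline\Delta(x)$ is the dimension of the closure of the
Hilbert--Schmidt tuples of commutators with bounded operators. Hence
$\underline\Delta(x)\geq\dim D_{\mathrm{inn}}$. The number
$d-\Delta(x)$ is the dimension of the closure of the finite-rank
Hochschild cycles. These cycles include the noncommutative gradients of
all polynomial relations of $x$, and the annihilator of those gradients
is $D$. Hence $\Delta(x)\leq\dim D$.

By Theorem~\ref{thm:approx-inner}, $D=D_{\mathrm{inn}}$. Its dimension
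is $1$ minus the dimension of the space of $M$-central vectors in
$\cH$, and the latter is $\sum_j\alpha_j^2/n_j^2$. Finally,
$\delta_0\leq\delta^*$ by \cite{BCG}.
\end{proof}

The value in Corollary~\ref{cor:entropy} is the one that Jung
\cite{Jun} found for hyperfinite von Neumann algebras.

\begin{remark}
In Theorem~\ref{thm:main} it is not enough that every word in the
generators has finite spectrum, as the group algebras of the torsion
groups in \cite{LO} show. For algebras of unbounded operators,
$*$-regularity is not enough either. The division ring generated by
$\C\mathbb F_2$ among the operators affiliated with $L(\mathbb F_2)$ is
a universal localization of $\C\mathbb F_2$ \cite{Lin}, so the
non-inner derivations of $\C\mathbb F_2$ into $\cU$ extend to it.
\end{remark}

\subsection{The tensor square}

If the algebraic tensor product $A\odot A^{\op}$ were regular, all its
modules would be flat, and Theorem~\ref{thm:main} would be immediate.
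This happens only in the locally finite-dimensional case. The proof
uses the separability argument of Villamayor and Zelinsky \cite{VZ}.
We give $A\odot A^{\op}$ the spatial norm.

\begin{proposition}\label{prop:tensor}
An $R^*$-algebra $A$ is locally finite-dimensional if and only if
$A\odot A^{\op}$ is an $R^*$-algebra. In particular, the tensor product
of two $R^*$-algebras need not be an $R^*$-algebra.
\end{proposition}

\begin{proof}
Tensor products of locally finite-dimensional algebras are locally
finite-dimensional. For the converse, we may assume that $A$ is
generated by $1$ and selfadjoint elements $x_1,\ldots,x_d$. Put
$X_i=x_i\otimes1-1\otimes x_i^{\op}$ and $L=\sum_iX_i^2$. Choose a
polynomial $f$ with $f(0)=1$ that vanishes on the finite set
$\sigma(L)\setminus\{0\}$. Then $e=f(L)$ satisfies $Le=0$, and hence
$X_ie=0$ for all $i$.

Write $e=\sum_ja_j\otimes b_j^{\op}$ with the $b_j$ linearly
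independent. Under the action $(a\otimes b^{\op})c=acb$ on $A$, each
$X_i$ annihilates $1$. Thus $\sum_ja_jb_j=f(0)=1$. The relation
$X_ie=0$ reads $\sum_jx_ia_j\otimes b_j=\sum_ja_j\otimes b_jx_i$, so
the span of the $a_j$ is a left ideal. Therefore
$A=A\sum_ja_jb_j\subseteq\spn\{a_lb_j\}$ is finite-dimensional. The
last assertion follows from \cite[Theorem~4.18]{YHF}.
\end{proof}

\section{\texorpdfstring{$R^*$}{R*}-subalgebras of free group factors}
\label{sec:free}

Let $B$ be a hyperfinite tracial von Neumann algebra with separable
predual. Let $s_1,\ldots,s_n,s_1',\ldots,s_n'$ be a free family of
standard semicircular elements, free from $B$, and put
\[
 M=B*W^*(s_1,\ldots,s_n),\qquad
 \widetilde M=M*W^*(s_1',\ldots,s_n').
\]
For $B=\C$ we have $M\cong L(\mathbb F_n)$. For diffuse $B$ we have
$M\cong L(\mathbb F_{n+1})$ \cite{Dyk}. Let $(\alpha_t)_{t\in\R}$ be
the one-parameter group of trace-preserving automorphisms of
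$\widetilde M$ that fixes $B$ and satisfies
\[
 \alpha_t(s_j)=(\cos t)s_j+(\sin t)s_j',\qquad
 \alpha_t(s_j')=-(\sin t)s_j+(\cos t)s_j' .
\]

\begin{definition}
An element $x\in M$ has \emph{finite energy} if
$\|\alpha_t(x)-x\|_2=O(|t|)$ as $t\to0$. We denote the set of these
elements by $\mathfrak D$.
\end{definition}

If $x^{(k)}$ is the component of $x$ of Wick degree $k$ in the $s_j$,
the condition says that $\sum_kk\|x^{(k)}\|_2^2<\infty$. Thus
$\mathfrak D$ is the Dirichlet algebra of the free Ornstein--Uhlenbeck
semigroup over $B$. It is a weakly dense $*$-subalgebra of $M$. It
contains $B$ and every Lipschitz function of each $s_j$, since
Lipschitz functional calculus is Lipschitz for $\|\cdot\|_2$.

\begin{lemma}\label{lem:flow}
Let $x_1,\ldots,x_d$ be selfadjoint elements of an $R^*$-subalgebra of
$\mathfrak D$. For every $\varepsilon>0$ there is a unitary
$v\in\widetilde M$ such that
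\[
 \|\alpha_{\pi/2}(x_i)-vx_iv^*\|_2\leq\pi\varepsilon
 \qquad(1\leq i\leq d).
\]
\end{lemma}

\begin{proof}
By Stone's theorem, the limit
$\partial(x)=\lim_{t\to0}(\alpha_t(x)-x)/t$ exists in
$L^2(\widetilde M)$ for $x\in\mathfrak D$. The map $\partial$ is a
derivation with $\partial(x^*)=\partial(x)^*$. The automorphism
$\theta$ that fixes $M$ and sends each $s_j'$ to $-s_j'$ satisfies
$\theta\alpha_t=\alpha_{-t}\theta$. Hence
$\theta(\partial(x))=-\partial(x)$, and $\partial$ takes values in
$L^2(\widetilde M)\ominus L^2(M)$. By the reduced word decomposition of
a free product, this $M$-bimodule is a direct sum of copies of
$L^2(M\vt M^{\op})$.

Apply Theorem~\ref{thm:approx-inner} to finitely many components of
$\partial$, and approximate the resulting vector by a bounded element.
We obtain $h\in\widetilde M$ with
\[
 \|\partial(x_i)-[x_i,h]\|_2<\varepsilon\qquad(1\leq i\leq d).
\]
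Since each $\partial(x_i)$ is selfadjoint, replacing $h$ by
$(h-h^*)/2$ preserves these inequalities. Thus we may assume that
$h^*=-h$.

Let $t=\pi/(2m)$ and $w=e^{-th}$. Comparing derivatives at zero shows
that, for large $m$,
\[
 \|\alpha_t(x_i)-wx_iw^*\|_2\leq2\varepsilon t
 \qquad(1\leq i\leq d).
\]
Put $w_0=1$ and $w_{k+1}=\alpha_{kt}(w)w_k$. Applying $\alpha_{kt}$ to
the last inequality and using induction gives
$\|\alpha_{kt}(x_i)-w_kx_iw_k^*\|_2\leq2\varepsilon kt$. Take $v=w_m$.
\end{proof}

\begin{theorem}\label{thm:hyperfinite}
Every $R^*$-subalgebra of $\mathfrak D$ has hyperfinite weak closure.
In particular, no such algebra is weakly dense in a free group factor
$M$ of the above form.
\end{theorem}

\begin{proof}
By Connes' theorem \cite{Con}, it suffices to prove that the weak
closure is amenable. Amenability passes to directed unions, so we may
assume that the $R^*$-algebra $A$ is finitely generated. Put $N=A''$
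and $\alpha=\alpha_{\pi/2}$.

Lemma~\ref{lem:flow} gives unitaries $v_m\in\widetilde M$ such that
$\|\alpha(x)v_m-v_mx\|_2\to0$ for each generator $x$ of $A$. The same
then holds for all $x\in A$. It extends to all $x\in N$, because $A$ is
$\|\cdot\|_2$-dense in $N$ and the $v_m$ are unitaries. Let $\cK$ be
$L^2(\widetilde M)$ with the $M$-bimodule structure
$x\cdot\xi\cdot y=\alpha(x)\xi y$. Then
\[
 \langle x\cdot v_m\cdot y,v_m\rangle\longrightarrow\tau(xy)
 \qquad(x,y\in N).
\]
Thus the $N$-bimodule $L^2(N)$ is weakly contained in $\cK$.

Since $\alpha(M)=B*W^*(s_1',\ldots,s_n')$, we have
$\widetilde M=\alpha(M)*_BM$. Let $\cK_1$ be the closed span of $B$ and
the reduced words whose last letter lies in $\alpha(M)\ominus B$. This
is an $\alpha(M)$--$B$ bimodule, and $\cK\cong\cK_1\otimes_BL^2(M)$.
Since $B$ is amenable, $L^2(B)$ is weakly contained in
$L^2(B)\otimes L^2(B)$. Relative tensor products preserve weak
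containment \cite{Ana}, so
\[
 \cK\cong\cK_1\otimes_BL^2(B)\otimes_BL^2(M)
 \quad\text{is weakly contained in}\quad\cK_1\otimes L^2(M).
\]
As an $N$-bimodule, the latter is contained in a multiple of
$L^2(N)\otimes L^2(N)$. Hence $L^2(N)$ is weakly contained in
$L^2(N)\otimes L^2(N)$, and $N$ is amenable. The last assertion holds
because free group factors are not hyperfinite.
\end{proof}

\begin{corollary}\label{cor:free-product}
Let $M_1$ and $M_2$ be hyperfinite tracial von Neumann algebras with
separable predual. Every $R^*$-subalgebra of their algebraic free
product has hyperfinite weak closure in $M_1*M_2$.
\end{corollary}

\begin{proof}
Take $B=M_1\vt M_2$ and $n=1$. The distribution function $G$ of $s_1$
is Lipschitz, so the Haar unitary $u=\exp(2\pi iG(s_1))$ belongs to
$\mathfrak D$. The algebras $M_1$ and $uM_2u^*$ are free and lie in
$\mathfrak D$. This gives a trace-preserving embedding of $M_1*M_2$
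into $M$ that carries the algebraic free product into $\mathfrak D$.
Apply Theorem~\ref{thm:hyperfinite}.
\end{proof}

\begin{remark}
The conclusion cannot be strengthened to local finite-dimensionality.
When $B$ is the hyperfinite $\mathrm{II}_1$ factor, it already contains
the three-projection example \cite[Corollary~4.19]{YHF}. Finite energy
is needed in our proof to define $\partial$ on $A$. We do not know
whether it can be omitted from Theorem~\ref{thm:hyperfinite}.
\end{remark}

\end{document}
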